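\documentclass[12pt]{amsart}
\usepackage{times}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hr}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Arg{\operatorname{Arg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Valiron's construction in the ball]{A short proof that Valiron's construction converges in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a hyperbolic holomorphic self-map of the unit ball of
$\C^N$, with multiplier $c<1$. Bracci, Gentili and Poggi-Corradini proved
that Valiron's renormalized iterates converge to a solution of
$\Theta\circ\varphi=\Theta/c$, provided that $\varphi$ has a special orbit
and that a certain K-limit exists at the Denjoy-Wolff point. We give a short
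proof of their theorem from the Schwarz-Pick lemma, Julia's lemma and
Montel's theorem. The proof uses neither of the two hypotheses, so the
construction converges for every hyperbolic self-map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The one-dimensional case}

Let $\phi$ be a holomorphic self-map of the half-plane
$\Hr:=\{z\in\C:\Re z>0\}$ such that
$\lambda:=\inf_{z\in\Hr}\Re\phi(z)/\Re z>1$. Such a map is called
{\sl hyperbolic}, and all its orbits tend to $\infty$. A theorem of Valiron
\cite{Va} says that the functions
\[
\sigma_n(z):=\frac{\phi^{\circ n}(z)}{\Re\phi^{\circ n}(1)}
\]
converge to a holomorphic map $\sigma:\Hr\to\Hr$ with
$\sigma\circ\phi=\lambda\sigma$. Pommerenke \cite{Po} later introduced a
closely related normalization. Both are discussed in the survey \cite{BP}.

\subsection{Valiron's method in the ball}

Consider now a holomorphic self-map $\varphi$ of the unit ball
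$\B^N\subset\C^N$ without fixed points. By theorems of Herv\'e \cite{He} and
MacCluer \cite{Mac}, its iterates tend to a point $\tau\in\partial\B^N$, the
{\sl Denjoy-Wolff point}. The {\sl multiplier}
\begin{equation}\label{eq:c}
c:=\liminf_{\zeta\to\tau}\frac{1-\|\varphi(\zeta)\|}{1-\|\zeta\|}
\end{equation}
satisfies $0<c\le1$, and Julia's lemma \cite[Thm. 8.5.3]{Ru} states that
\begin{equation}\label{eq:juliaball}
\frac{|1-\la\varphi(\zeta),\tau\ra|^2}{1-\|\varphi(\zeta)\|^2}
\le c\,\frac{|1-\la\zeta,\tau\ra|^2}{1-\|\zeta\|^2},\qquad \zeta\in\B^N.
\end{equation}
We assume throughout that $\varphi$ is {\sl hyperbolic}, that is,
$\lambda:=1/c>1$.

After a rotation, $\tau=(1,0,\dots,0)$. The Cayley transform
\[
\mathcal C(\zeta_1,\zeta'):=
\left(\frac{1+\zeta_1}{1-\zeta_1},\frac{\zeta'}{1-\zeta_1}\right)
\]
maps $\B^N$ onto the Siegel domain
$\Hr^N:=\{(z,w)\in\C\times\C^{N-1}:\Re z>\|w\|^2\}$. One says that
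$\phi:=\mathcal C\circ\varphi\circ\mathcal C^{-1}$ has Denjoy-Wolff point
$\infty$ and multiplier $\lambda$. Write $\pi_1(z,w):=z$, choose a base point
$Z_0\in\Hr^N$, and put
\begin{equation}\label{eq:sigman}
\sigma_n:=\frac{\pi_1\circ\phi^{\circ n}}{x_n},\qquad
x_n:=\Re\pi_1(\phi^{\circ n}(Z_0)).
\end{equation}
In the terminology of \cite{BGP}, where $Z_0=(1,0)$, the {\sl Valiron method
works} if $\{\sigma_n\}$ converges locally uniformly.

The main theorem of Bracci, Gentili and Poggi-Corradini \cite{BGP} asserts
that the method works, and produces a nonconstant holomorphic solution
$\Theta:\B^N\to\Hr$ of
\begin{equation}\label{eq:valiron}
\Theta\circ\varphi=\frac1c\,\Theta,
\end{equation}
under the following two hypotheses:
\begin{enumerate}
\item some orbit $(z_n,w_n)$ of $\phi$ is {\sl special}, meaning that
$\|w_n\|^2/\Re z_n\to0$;
\item the quotient $(1-\la\varphi(\zeta),\tau\ra)/(1-\la\zeta,\tau\ra)$ has a
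{\sl K-limit} at $\tau$, meaning a limit as $\zeta\to\tau$ within each
Kor\'anyi region $\{|1-\la\zeta,\tau\ra|<R(1-\|\zeta\|^2)\}$.
\end{enumerate}
They suggest that (1) may be superfluous.

Later work concerns the solvability of \eqref{eq:valiron}. Jury \cite{Ju}
solved it for maps in the Schur class. Arosio and Bracci \cite{AB} solved it
for univalent maps, and Arosio \cite{Ar} for all hyperbolic maps. The last two
papers construct a canonical semi-model from a direct limit of the iterates,
and obtain $\Theta$ from that model rather than as the limit of
\eqref{eq:sigman}. Indeed, the introduction of \cite{AB} expresses doubt that
such limits can be controlled without regularity at $\tau$.

We prove the theorem of \cite{BGP} in the following form.

\begin{maintheorem}
For every hyperbolic holomorphic self-map $\varphi$ of $\B^N$, and for every
choice of base point, the Valiron method works. If $\sigma:=\lim\sigma_n$,
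then $\Theta:=\sigma\circ\mathcal C$ is a nonconstant holomorphic map from
$\B^N$ to $\Hr$ which satisfies \eqref{eq:valiron}.
\end{maintheorem}

As far as we know, the convergence has not been proved before in this
generality. The idea is as follows. Let $Z_n:=\phi^{\circ n}(Z_0)$. When $m$
is large, the points $Z_{n-m}$ and $Z_{n+m}$, seen from $Z_n$, are close to
$0$ and $\infty$. Hence $|\sigma_n(Z)/\sigma_n(Z_0)|$ is close to the modulus
of a cross-ratio of the four points $\phi^{\circ n}(Z)$, $Z_n$, $Z_{n-m}$,
$Z_{n+m}$. That modulus depends only on Kobayashi distances between the
points, which are monotone in $n$, so it converges. This determines the limits
of $\{\sigma_n\}$ up to a constant factor. One more use of the Schwarz-Pick
lemma fixes the factor.

Several ingredients have earlier sources. Identifying normal limits through
the monotonicity of distances along orbits is a standard device
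\cite{Po,BP,BGP}. Lemma \ref{lem:triangle} is a Siegel domain form of the
triangle inequality for $|1-\la\zeta,\eta\ra|^{1/2}$ \cite[Prop. 5.1.2]{Ru}.
Lemma \ref{lem:orbit} is due to Bracci and Poggi-Corradini
\cite[Section 3.5]{BP}. The principle that a semi-conjugation cannot increase
the speed of escape, which underlies our last step, appears in \cite{AB}. We
prove here all that we need of these facts.

\subsection{An example}

A variant of the example in \cite[Section 1.3]{BGP} shows what can happen when
nothing is assumed. For $\lambda>1$, let
\[
\phi(z,w_1,w_2):=\bigl(\lambda z+\lambda w_1^2\psi(z),\,0,\,
-\sqrt\lambda\,w_2\bigr),\qquad \psi(z):=e^{-\pi/2}z^{i}.
\]
Since $|\psi|<1$ on $\Hr$, this is a self-map of $\Hr^3$, with multiplier
$\lambda$. Hypothesis (2) fails along the curve $(t,\sqrt t/2,0)$. The orbit
of $(1,0,0)$ is special, but that of $Z_0:=(1,0,1/2)$ is not, and its last
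coordinate oscillates after division by $\sqrt{x_n}=\lambda^{n/2}$. So the
rescaled iterates do not converge as maps into $\Hr^3$. Their first
coordinates do, since $\sigma_n=z+w_1^2\psi(z)$ for $n\ge1$.

Section \ref{sec:prelim} contains two elementary inequalities, and Section
\ref{sec:proof} the proof of the Main Theorem. Section \ref{sec:remarks}
compares this proof with the earlier ones.

\section{Preliminaries on the Siegel domain}\label{sec:prelim}

For $Z=(z,w)$ and $W=(u,v)$ in $\Hr^N$, define
\begin{gather*}
\rho(Z):=\Re z-\|w\|^2,\qquad L(Z,W):=z+\bar u-2\la w,v\ra,\\
Q(Z,W):=\frac{|L(Z,W)|^2}{4\rho(Z)\rho(W)}.
\end{gather*}
We use the same notation in $\Hr^1=\Hr$, where $w$ and $v$ are absent. Both
$|L|$ and $Q$ are symmetric. If $Z=\mathcal C(\zeta)$ and
$W=\mathcal C(\eta)$, substitution gives
\begin{gather*}
1-\zeta_1=\frac2{z+1},\qquad
\rho(Z)=\frac{1-\|\zeta\|^2}{|1-\zeta_1|^2},\\
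Q(Z,W)=\frac{|1-\la\zeta,\eta\ra|^2}{(1-\|\zeta\|^2)(1-\|\eta\|^2)}.
\end{gather*}
Thus $Q=\cosh^2k\ge1$, where $k$ is the Kobayashi distance. The Schwarz-Pick
lemma \cite[Thm. 8.1.4]{Ru} says that
\begin{equation}\label{eq:SP}
Q(F(Z),F(W))\le Q(Z,W)
\end{equation}
for every holomorphic map $F$ from $\Hr^N$ to $\Hr^N$ or to $\Hr$. Julia's
lemma \eqref{eq:juliaball} becomes
\begin{equation}\label{eq:julia}
\rho(\phi(Z))\ge\lambda\rho(Z).
\end{equation}

The first lemma shows that $|L(Z,W)|/|z|$ is close to $1$ when $|u/z|$ is
small.

\begin{lemma}\label{lem:triangle}
For all $Z=(z,w)$ and $W=(u,v)$ in $\Hr^N$,
\[
\Bigl|\sqrt{|L(Z,W)|}-\sqrt{|z|}\Bigr|\le\sqrt{|u|}.
\]
\end{lemma}

\begin{proof}
Write $L=L(Z,W)$. From $\|w\|^2\le|z|$ and $\|v\|^2\le|u|$ we get
$|L|\le(\sqrt{|z|}+\sqrt{|u|})^2$. For the other direction, write
\[
z=L+(2\|v\|^2-\bar u)+2\la w-v,v\ra.
\]
The middle term has modulus at most $|u|$, because $0\le\|v\|^2\le\Re u$.
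Also $\|w-v\|^2=\Re L-\rho(Z)-\rho(W)\le|L|$. Hence
$|z|\le(\sqrt{|L|}+\sqrt{|u|})^2$.
\end{proof}

The second lemma bounds the distance by which $\phi$ moves the points
$P_t:=(t,0)$, $t>1$.

\begin{lemma}\label{lem:radial}
We have $\displaystyle\limsup_{t\to\infty}Q(\phi(P_t),P_t)\le
\frac{(\lambda+1)^2}{4\lambda}$.
\end{lemma}

\begin{proof}
Let $f(t):=\pi_1(\phi(P_t))$ and
$\zeta:=\mathcal C^{-1}(P_t)=\frac{t-1}{t+1}\tau$. Then
\[
\frac{1-\|\varphi(\zeta)\|}{1-\|\zeta\|}\le
\frac{|1-\varphi_1(\zeta)|}{1-\zeta_1}=\frac{t+1}{|f(t)+1|},
\]
so \eqref{eq:c} gives $\limsup_{t\to\infty}|f(t)|/t\le\lambda$. The lemma
follows because, by \eqref{eq:julia},
$Q(\phi(P_t),P_t)\le|f(t)+t|^2/(4\lambda t^2)$.
\end{proof}

\section{The proof of the Main Theorem}\label{sec:proof}

In terms of $\phi$, the statement to be proved is this.

\begin{maintheorem}[Siegel domain version]
Suppose that the holomorphic map $\phi:\Hr^N\to\Hr^N$ has Denjoy-Wolff point
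$\infty$ and multiplier $\lambda>1$. For every $Z_0\in\Hr^N$, the sequence
\eqref{eq:sigman} converges locally uniformly to a nonconstant holomorphic map
$\sigma:\Hr^N\to\Hr$, and $\sigma\circ\phi=\lambda\sigma$.
\end{maintheorem}

Put $Z_n:=\phi^{\circ n}(Z_0)$, $z_n:=\pi_1(Z_n)$ and $\rho_n:=\rho(Z_n)$. By
the definitions and \eqref{eq:julia},
\begin{equation}\label{eq:growth}
\rho_n\le x_n\le|z_n|,\qquad \rho_{n+m}\ge\lambda^m\rho_n\qquad(n,m\ge0).
\end{equation}
We first check that the orbit stays in a Kor\'anyi region.

\begin{lemma}\label{lem:orbit}
There is a constant $M$ such that $|z_n|\le M\rho_n$ for all $n$.
\end{lemma}

\begin{proof}
Let $A:=2\sqrt{Q(Z_1,Z_0)}$. By \eqref{eq:SP},
$|L(Z_j,Z_{j-1})|\le A\sqrt{\rho_j\rho_{j-1}}\le A\rho_j$. So Lemma
\ref{lem:triangle} gives $\sqrt{|z_j|}\le\sqrt{|z_{j-1}|}+\sqrt{A\rho_j}$.
Summing over $1\le j\le n$ and using $\rho_j\le\lambda^{j-n}\rho_n$, we find
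\[
\sqrt{\frac{|z_n|}{\rho_n}}\le
\sqrt{\frac{|z_0|}{\rho_0}}+\frac{\sqrt A}{1-\lambda^{-1/2}}.\qedhere
\]
\end{proof}

Thus the points $\sigma_n(Z_0)=z_n/x_n$ lie in the compact subset
$\{\Re a=1,\ |a|\le M\}$ of $\Hr$. By \eqref{eq:SP}, the maps
$\sigma_n:\Hr^N\to\Hr$ therefore send each compact set into a compact subset
of $\Hr$ independent of $n$. By Montel's theorem, every subsequence of
$\{\sigma_n\}$ has a further subsequence converging locally uniformly to a
holomorphic map $\Hr^N\to\Hr$. We call these maps the {\sl limits} of
$\{\sigma_n\}$, and we must show that there is only one. The main step
concerns the functions
\[
g_n:=\frac{\sigma_n}{\sigma_n(Z_0)}=\frac{\pi_1\circ\phi^{\circ n}}{z_n}.
\]

\begin{lemma}\label{lem:modulus}
For each $W\in\Hr^N$, the sequence $\{|g_n(W)|\}$ converges.
\end{lemma}

\begin{proof}
Let $W_n:=\phi^{\circ n}(W)$ and $u_n:=\pi_1(W_n)$. For $n\ge m\ge1$ put
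\begin{align*}
R_{n,m}&:=\frac{|L(W_n,Z_{n-m})|\,|L(Z_n,Z_{n+m})|}
{|L(Z_n,Z_{n-m})|\,|L(W_n,Z_{n+m})|}\\
&\phantom{:}=\left(\frac{Q(W_n,Z_{n-m})\,Q(Z_n,Z_{n+m})}
{Q(Z_n,Z_{n-m})\,Q(W_n,Z_{n+m})}\right)^{1/2}.
\end{align*}
The two expressions agree because the factors $\rho$ cancel. Each of the four
values of $Q$ is at least $1$ and, by \eqref{eq:SP}, is non-increasing in $n$.
So for each fixed $m$, $R_{n,m}$ has a finite limit as $n\to\infty$.

In the following estimates the implied constants do not depend on $n$ or $m$.
Since $\sigma_n(W)$ stays in a compact subset of $\Hr$, and
$\rho_n\le x_n\le M\rho_n$, the number $|u_n|=x_n|\sigma_n(W)|$ lies between
two fixed positive multiples of $\rho_n$. By \eqref{eq:growth} and Lemma
\ref{lem:orbit},
\[
|z_{n-m}|\le M\lambda^{-m}\rho_n,\qquad |z_{n+m}|\ge\lambda^m\rho_n.
\]
Hence $|z_{n-m}/u_n|$ and $|u_n/z_{n+m}|$ are $O(\lambda^{-m})$, and Lemma
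\ref{lem:triangle} yields
\begin{align*}
|L(W_n,Z_{n-m})|&=|u_n|\,\bigl(1+O(\lambda^{-m/2})\bigr),\\
|L(W_n,Z_{n+m})|&=|z_{n+m}|\,\bigl(1+O(\lambda^{-m/2})\bigr).
\end{align*}
The case $W=Z_0$ gives the same estimates with $Z_n,z_n$ in place of
$W_n,u_n$. As $|u_n/z_n|=|g_n(W)|$ is bounded, it follows that
\[
R_{n,m}=|g_n(W)|+O(\lambda^{-m/2})
\]
for all large $m$ and all $n\ge m$. Letting $n\to\infty$, we see that the
upper and lower limits of $|g_n(W)|$ differ by $O(\lambda^{-m/2})$. Since $m$
can be arbitrarily large, they are equal.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\sigma$ and $\tilde\sigma$ be any two limits of $\{\sigma_n\}$. By Lemma
\ref{lem:modulus}, $|\sigma/\sigma(Z_0)|=|\tilde\sigma/\tilde\sigma(Z_0)|$.
The holomorphic function $\tilde\sigma/\sigma$ thus has constant modulus, so
it is a constant $\kappa$. In particular $g:=\sigma/\sigma(Z_0)$ does not
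depend on the limit chosen, and the whole sequence $\{g_n\}$ converges to $g$.
Passing to the limit in the identity $g_n\circ\phi=g_n(Z_1)\,g_{n+1}$, we
obtain
\[
\sigma\circ\phi=\mu\sigma,\qquad\text{where}\quad
\mu:=g(Z_1)=\lim_{n\to\infty}\frac{z_{n+1}}{z_n}.
\]
By \eqref{eq:growth}, $|\mu|=\lim|z_n|^{1/n}\ge\lambda$. The points
$\mu^j\sigma(Z_0)=\sigma(Z_j)$, $j\ge0$, all lie in the half-plane $\Hr$, and
this forces $\mu$ to be real and positive. So $\mu\ge\lambda>1$.

Now apply \eqref{eq:SP} to the map $\sigma$ at the points $\phi(P_t)$ and
$P_t$. With $\theta_t:=\Arg\sigma(P_t)\in(-\pi/2,\pi/2)$, it reads
\[
\frac{(\mu+1)^2}{4\mu}+\frac{(\mu-1)^2}{4\mu}\tan^2\theta_t
=Q\bigl(\mu\sigma(P_t),\sigma(P_t)\bigr)\le Q(\phi(P_t),P_t).
\]
The function $s\mapsto(s+1)^2/(4s)$ is strictly increasing for $s\ge1$.
Therefore Lemma \ref{lem:radial} gives both
\[
\mu=\lambda\qquad\text{and}\qquad\lim_{t\to\infty}\Arg\sigma(P_t)=0.
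\]
Likewise $\Arg\tilde\sigma(P_t)\to0$, so the constant
$\kappa=\tilde\sigma/\sigma$ is positive. Since
$\Re\sigma(Z_0)=\Re\tilde\sigma(Z_0)=1$, we get $\kappa=1$.

Thus $\{\sigma_n\}$ has only one limit $\sigma:\Hr^N\to\Hr$, and converges to
it locally uniformly. This limit satisfies $\sigma\circ\phi=\lambda\sigma$. It
is nonconstant because $\sigma(Z_1)=\lambda\sigma(Z_0)\ne\sigma(Z_0)$.
\end{proof}

\section{Further remarks}\label{sec:remarks}

{\bf 1.} The proof in \cite{BGP} relies on Rudin's
Julia-Wolff-Carath\'eodory theorem, on a separate analysis of accumulation
points showing that $\Arg z_n$ converges, and on the theorem that holomorphic
maps with equal norms differ by a unitary matrix. It also needs a
characterization of K-limits and the invariance of hypotheses (1) and (2)
under conjugation. None of these is used above, and neither are the direct
limits and holomorphic retracts of \cite{AB,Ar}.

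{\bf 2.} In \cite{BGP}, hypothesis (2) serves to show that $\sigma_n$ and
$\sigma_{n+1}$ are asymptotically equal, so that a subsequential limit solves
the functional equation. Here the whole sequence $\{g_n\}$ is known to
converge before the equation is considered, so no such comparison is needed.
Hypothesis (1) allows them to replace the orbit by its projection to the line
$w=0$. Here Lemma \ref{lem:triangle} makes the $w$-coordinates negligible for
any orbit, because we only compare points whose indices are far apart.

{\bf 3.} The Main Theorem also describes the first coordinates
$u_n:=\pi_1(\phi^{\circ n}(W))$ of an arbitrary orbit. We have
\[
\frac{u_{n+1}}{u_n}=\frac{\sigma_n(\phi(W))}{\sigma_n(W)}\to\lambda,\qquad
\Arg u_n=\Arg\sigma_n(W)\to\Arg\sigma(W).
\]
So the limiting angle exists for every orbit and is a pluriharmonic function
of the starting point, in analogy with Valiron's result in one variable.

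\begin{thebibliography}{9}

\bibitem{Ar} L. Arosio, {\sl Canonical models for the forward and backward
iteration of holomorphic maps}, J. Geom. Anal. 27 (2017), 1178--1210;
arXiv:1504.02259.

\bibitem{AB} L. Arosio and F. Bracci, {\sl Canonical models for holomorphic
iteration}, Trans. Amer. Math. Soc. 368 (2016), 3305--3339; arXiv:1401.6873.

\bibitem{BGP} F. Bracci, G. Gentili and P. Poggi-Corradini, {\sl Valiron's
construction in higher dimension}, Rev. Mat. Iberoam. 26 (2010), 57--76;
arXiv:0710.2020.

\bibitem{BP} F. Bracci and P. Poggi-Corradini, {\sl On Valiron's theorem},
Future Trends in Geometric Function Theory, Rep. Univ. Jyv\"askyl\"a Dept.
Math. Stat. 92 (2003), 39--55; arXiv:math/0310440.

\bibitem{He} M. Herv\'e, {\sl Quelques propri\'et\'es des applications
analytiques d'une boule \`a $m$ dimensions dans elle-m\^eme}, J. Math. Pures
Appl. (9) 42 (1963), 117--147.

\bibitem{Ju} M. T. Jury, {\sl Valiron's theorem in the unit ball and spectra
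of composition operators}, J. Math. Anal. Appl. 368 (2010), 482--490.

\bibitem{Mac} B. D. MacCluer, {\sl Iterates of holomorphic self-maps of the
unit ball in $\C^N$}, Michigan Math. J. 30 (1983), 97--106.

\bibitem{Po} Ch. Pommerenke, {\sl On the iteration of analytic functions in a
halfplane, I}, J. London Math. Soc. (2) 19 (1979), 439--447.

\bibitem{Ru} W. Rudin, {\sl Function Theory in the Unit Ball of $\C^n$},
Springer, New York, 1980.

\bibitem{Va} G. Valiron, {\sl Sur l'it\'eration des fonctions holomorphes dans
un demi-plan}, Bull. Sci. Math. (2) 55 (1931), 105--128.

\end{thebibliography}

\end{document}
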